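\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\tp}{\mathsf T}

\title{An ellipsoid formula for the convergence of the $p$-Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
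\begin{abstract}
We determine the rate of convergence of the $p$-Bergman metric to the Carath\'eodory metric at every jet of every smooth convex domain of finite type, for measures comparable to $\delta^\alpha dV$. The $p$th power of their quotient equals $p^{1+\alpha}$ divided by the largest mean volume of a holomorphic field of real ellipsoids along the extremal disc. The error is a factor $p^{o(1)}$, and it is bounded if the boundary is real-analytic. Cho determined the rate at coercive boundary points and for a class of axis discs in $\C^2$. The formula gives the logarithmic coefficient at every jet of a convex strongly pseudoconvex domain in $\C^2$, and a gap of $1/4$ below the maximal coefficient in every dimension. It also shows that one weakly pseudoconvex point can prevent the coefficient from existing, which disproves a conjecture of Cho.
\end{abstract}
\maketitle

\section{Introduction}
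Let $D\Subset\C^n$, $n\ge2$, be a convex domain with $C^\infty$ boundary of finite D'Angelo type. Write $\delta$ for the distance to $\partial D$, and let $d\mu\asymp\delta^\alpha dV$ be a probability measure, $\alpha>-1$. The $p$-Bergman and Carath\'eodory metrics at a jet $(x;v)$, $v\ne0$, are
\[
 B_p=\frac{\sup\{|df_x(v)|:f(x)=0,\ \|f\|_{L^p(\mu)}\le1\}}{\sup\{|f(x)|:\|f\|_{L^p(\mu)}\le1\}},\qquad
 \gamma=\sup\{|df_x(v)|:f(x)=0,\ \|f\|_\infty\le1\},
\]
where $f$ is holomorphic on $D$. Chen and Zhang~\cite{CZ} showed, for Lebesgue measure, that $B_p\to\gamma$. Cho~\cite{Cho} found that the error has order $(\log p)/p$ and studied
\[
 N_-=\liminf_{p\to\infty}\frac p{\log p}\log\frac{B_p}\gamma,\qquad
 N_+=\limsup_{p\to\infty}\frac p{\log p}\log\frac{B_p}\gamma .
\]
When these agree, their value $N$ is the \emph{coefficient} of the jet.

Fix a complex geodesic $\varphi:\Delta\to D$ with $\varphi(0)=x$ and $\varphi'(0)\in\C v$. It extends continuously to the unit circle $\T$, which carries the normalized arclength $m$. At $q\in\partial D$ the boundary has a tangential multitype $(\tau_1,\dots,\tau_{n-1})$ and a model polynomial $H\ge0$ on the complex tangent space; see~\eqref{eq:yu}. Put $T(q)=\sum_j2/\tau_j$, and call $q$ \emph{coercive} if $H$ vanishes only at $0$. The main results of~\cite[Theorems 1 and 2]{Cho} give
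\begin{equation}\label{eq:cho}
 1+\alpha+\int_{\{\varphi(\zeta)\text{ coercive}\}}T\circ\varphi\,dm\le N_-\le N_+\le1+\alpha+\int_\T T\circ\varphi\,dm .
\end{equation}
For certain non-coercive axis discs in $\C^2$, Cho showed that a winding number decides between $N=2+\alpha$ and $N_+\le\frac74+\alpha$, with equality in the second case under quartic contact \cite[Theorems 3 and 4]{Cho}. He conjectured that $N$ always exists and is given by an optimization over Carath\'eodory extremals \cite[Section 6]{Cho}. We know of no other work on this rate.

Here is a heuristic for the general answer. To bound the norm of a competitor $f$ from below, one averages $f$ over a set transverse to the disc at each of its points. The sets should be large, and the averages should be holomorphic along the disc with the same $1$-jet as $f\circ\varphi$. Circled sets have the second property and lead to the upper bound in~\eqref{eq:cho}. But the mean of a holomorphic polynomial over any centered real ellipsoid depends only on the complex second moment of the ellipsoid. Long thin ellipsoids can therefore be used too, as long as this moment is holomorphic. We prove that nothing else is ever needed.

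Let $\mathfrak g$ be the Minkowski functional of $D$ with center $x$, and put $\rho=\mathfrak g^2-1$ outside $D$. Let $k=n-1$ and $\Pi_\zeta=T^{1,0}_{\varphi(\zeta)}\partial D\subset\C^n$. A centered real ellipsoid in $\Pi_\zeta$, possibly degenerate, has a $2k$-dimensional volume $|\EE|$ and a \emph{complex moment} $M(\EE)$:
\[
 \EE=\Bigl\{\sum_{j=1}^{2k}t_j\xi_j:t\in\R^{2k},\ |t|\le1\Bigr\},\qquad M(\EE)=\sum_{j=1}^{2k}\xi_j\xi_j^\tp\qquad(\xi_j\in\Pi_\zeta).
\]
This complex symmetric matrix depends only on $\EE$. A measurable field $\EE_\zeta\subset\Pi_\zeta$, $\zeta\in\T$, is \emph{holomorphic} if the entries of $M(\EE_\zeta)$ belong to $\zeta^2H^1$, where $H^1$ is the Hardy space. Define
\begin{equation}\label{eq:V}
 \VV(\eps)=\sup\Bigl\{\exp\int_\T\log|\EE_\zeta|\,dm:\ (\EE_\zeta)\text{ holomorphic},\ \int_\T\max_{\xi\in\EE_\zeta}\rho(\varphi(\zeta)+\xi)\,dm\le\eps\Bigr\}.
\end{equation}
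We say that (R) holds if, for every $\zeta\in\T$, each real line through $\varphi(\zeta)$ in $\varphi(\zeta)+\Pi_\zeta$ has finite order of contact with $\partial D$. This is automatic for real-analytic boundaries.

\begin{maintheorem}[The ellipsoid formula]\label{thm:A}
At every jet, and for every complex geodesic through it,
\[
 p\log\frac{B_p}\gamma=(1+\alpha)\log p-\log\VV(1/p)+o(\log p).
\]
If \textup{(R)} holds, the remainder is $O(1)$.
\end{maintheorem}

The formula has no hypothesis of coercivity, symmetry or dimension. Its first consequence improves the lower bound in~\eqref{eq:cho}. For $q\in\partial D$ put
\[
 K_q(t)=\{\xi\in T^{1,0}_q\partial D:\rho(q+\xi)\le t\},\qquad R(q)=\liminf_{t\to0}\frac{\log|K_q(t)|}{\log t}.
\]

\begin{maintheorem}[The window]\label{thm:B}
One has $T/2\le R\le T$ on $\partial D$, with $R=T$ at coercive points, and
\[
 1+\alpha+\int_\T R\circ\varphi\,dm\le N_-\le N_+\le1+\alpha+\int_\T T\circ\varphi\,dm .
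\]
\end{maintheorem}

In particular the value $1+\alpha$, whose attainment is left open in~\cite{Cho}, does not occur in finite type. The factor $\frac12$ is sharp (Example~\ref{ex:values}).

If $n=2$, the model polynomial at a non-coercive point vanishes on exactly one real line, the \emph{null line}. Suppose that all points of $\varphi(\T)$ are non-coercive and of the same type. Trivialize $\Pi_\zeta$ by a nowhere vanishing map $\overline\Delta\to\C^2$ which is continuous, and holomorphic in $\Delta$ (Lemma~\ref{lem:frame}). As $\zeta$ goes once around $\T$, the null line turns through an angle $\nu\pi$ with $\nu\in\mathbb Z$. Two trivializations differ by a zero-free function on $\overline\Delta$, so $\nu$ is well defined.

\begin{maintheorem}[Dimension two]\label{thm:C}
Let $n=2$, and suppose that all points of $\varphi(\T)$ have the same type $\tau$. If they are all non-coercive and $\nu\ge2$, let $\kappa\in(\tau,\infty]$ be the least order of contact with $\partial D$ of their null lines. Otherwise let $\kappa=\tau$. Then the coefficient exists, and
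\[
 N=1+\alpha+\frac1\tau+\frac1\kappa .
\]
Under \textup{(R)}, $p\log(B_p/\gamma)=N\log p+O(1)$.
\end{maintheorem}

Thus the coefficient exists at every jet of a smooth convex strongly pseudoconvex domain in $\C^2$. The values that occur on such domains are exactly $\frac32+\alpha+\frac1\kappa$ with $\kappa\in\{2,4,6,\dots,\infty\}$. This settles, for smooth boundaries, the case of contact flatter than quartic raised in \cite[Section 6]{Cho}. The gap below the largest value persists in all dimensions.

\begin{maintheorem}[The gap]\label{thm:D}
Suppose that all points of $\varphi(\T)$ are strongly pseudoconvex. If there is a holomorphic field of ellipsoids, not almost everywhere $\{0\}$, on which the real Hessian of $\rho$ vanishes, then $N_+\le n+\alpha-\frac14$. If there is none, then $N=n+\alpha$.
\end{maintheorem}

The assumption of constant type in Theorem~\ref{thm:C} cannot be dropped at even one point.

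\begin{maintheorem}[Failure of the limit]\label{thm:E}
For each even $\kappa\ge4$ there are a smooth bounded convex domain in $\C^2$, strongly pseudoconvex except at one point of type $\kappa$, and a jet at which
\[
 N_-=\tfrac32+\alpha+\tfrac1\kappa,\qquad N_+=2+\alpha
\]
for every $\alpha>-1$ and every probability measure $d\mu\asymp\delta^\alpha dV$. In particular the conjecture in \cite[Section 6]{Cho} is false.
\end{maintheorem}

The proof of Theorem~\ref{thm:A} bounds the least norm of a competitor from both sides. A holomorphic field gives the lower bound by averaging. The Hahn--Banach theorem converts the absence of a larger field into a $p$-dependent quadratic correction of a left inverse of $\varphi$, which gives the upper bound. Several ingredients come from~\cite{Cho}: Jensen's inequality at depth $1/p$, the outer factor in the competitor, and the use of concavity of $\delta$ when $\alpha<0$. His fixed quadratic corrections and his discs on a double cover are the precursors of the two sides of our duality. That duality is in the spirit of the Nehari problem and its maximum entropy solutions \cite{Garnett,DG}. Sections~\ref{sec:coord} and~\ref{sec:formula} prove Theorem~\ref{thm:A}, and Sections~\ref{sec:window}--\ref{sec:osc} deduce the other theorems.

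\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $s=s(\lambda)=1-|\lambda|^2$, $\omega_\lambda$ for harmonic measure at $\lambda\in\Delta$, and $\PP$ for the Poisson integral. We normalize $x=\varphi(0)=0$ and $v=\varphi'(0)$, and take $p\ge4$ and $0<\eps\le\frac14$. Constants may depend on $D,\mu,\varphi$ and on the integer $L$ chosen below, but not on $p$ or $\eps$.

\paragraph{Results used}
The following facts hold on smooth bounded convex domains of finite type.
\begin{enumerate}[(G1)]
\item Every jet lies on a complex geodesic, and $\gamma(\varphi(0);\varphi'(0))=1$ \cite{Lem81,Lem82}.
\item Every complex geodesic extends to a H\"older continuous map on $\overline\Delta$ with $\varphi(\T)\subset\partial D$ (\cite[Proposition 2.9]{Mercer}; see \cite[Lemma 3.2]{Cho}).
\item There is a row vector $h\not\equiv0$ of $H^1$ functions such that, for almost every $\zeta\in\T$, $\re[\bar\zeta h(\zeta)(z-\varphi(\zeta))]\le0$ for all $z\in D$ (Royden--Wong \cite{RWK}; see \cite[Theorem 2.6.17]{Abate}).
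\item The D'Angelo type is the maximal order of contact of complex lines \cite{McNeal}. In suitable linear coordinates on $T^{1,0}_q\partial D$,
\begin{equation}\label{eq:yu}
 \rho(q+\xi)=H(\xi)+o\Bigl(\sum_j|\xi_j|^{\tau_j}\Bigr),
\end{equation}
where $H\ge0$ is a convex polynomial, homogeneous of degree one for the weights $1/\tau_j$, whose zero set contains no complex line (\cite{Yu}; see \cite[Section 5]{AF}).
\end{enumerate}

\subsection{Extremal norms}
Let $I_p=\inf\{\|f\|_{L^p(\mu)}:f\in\mathcal O(D),\ f(0)=0,\ df_0(v)=1\}$. By testing with constants and by the submean inequality, the $p$th power of the denominator of $B_p$ lies between $1$ and a constant. Hence, as in \cite[Lemma 2.1]{Cho},
\begin{equation}\label{eq:BI}
 p\log(B_p/\gamma)=-\log I_p^p+O(1).
\end{equation}

\subsection{Convex remainders}
Extend $\rho$ to $\C^n$ as $\chi(\mathfrak g^2)-1$, where $\chi$ is smooth, convex, nondecreasing, constant near $0$, and equal to the identity on $[\frac14,\infty)$. Then $\rho$ is smooth and convex, its derivatives of each order $\ge2$ are bounded, and $-\rho\asymp\delta$ on $D$. Fix an integer $L\ge4$ such that $\varphi$ is H\"older of exponent $2/L$. For $y\in\overline D$ put
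\[
 b_y(\xi)=\rho(y+\xi)-\rho(y)-d\rho_y(\xi),\qquad
 \vartheta_L(t)=(1+t^L)^{2/L}-1,\qquad \beta_y(\xi)=b_y(\xi)+\vartheta_L(|\xi|).
\]
The functions $b_y$ and $\beta_y$ are nonnegative and convex, and vanish at $0$. Also $\vartheta_L(t)\asymp\min(t^L,t^2)$, and $b_y(\xi)\ge c|\xi|^2-C$. The next lemma is a variant of estimates of Bruna, Nagel and Wainger~\cite{BNW}.

\begin{lemma}\label{lem:convex}
Uniformly for $y,y'\in\overline D$ and $\xi,\xi'\in\C^n$:
\begin{enumerate}[(a)]
\item $\beta_y(\xi)\asymp\sum_{j=2}^{L-1}|d^j\rho_y(\xi)|+|\xi|^L$ if $|\xi|\le1$, and $\beta_y(\xi)\asymp|\xi|^2$ if $|\xi|\ge1$;
\item $ct^2\beta_y(\xi)\le\beta_y(t\xi)\le C|t|^L\beta_y(\xi)$ for real $|t|\ge1$, and $\beta_y(\xi+\xi')\le C(\beta_y(\xi)+\beta_y(\xi'))$;
\item $\beta_{y'}(\xi)\le C(\beta_y(\xi)+\beta_y(y'-y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|\xi|=1$ and $0\le t\le1$. The function $b_y(t\xi)=\sum_{j=2}^{L-1}a_jt^j+O(t^L)$ is nondecreasing. Equivalence of norms on polynomials of degree less than $L$ gives
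\[
 \sum|a_j|t^j\le C\max_{0\le r\le t}\Bigl|\sum a_jr^j\Bigr|\le C(b_y(t\xi)+t^L).
\]
This proves the first part of (a), and the bound on the Hessian proves the second. So $\beta_y(\pm t\xi)$ is comparable on $(0,\infty)$ to a function $f(t)$ with $f/t^2$ nondecreasing and $f/t^L$ nonincreasing. Together with convexity this gives (b). For (c), put $\eta=y'-y$ and note that
\[
 b_{y'}(\xi)\le\rho(y'+\xi)+\rho(y'-\xi)-2\rho(y')=b_y(\eta+\xi)+b_y(\eta-\xi)-2b_y(\eta).\qedhere
\]
\end{proof}

\subsection{Ellipsoids}
Identify $\C^k$ with $\R^{2k}$, and real quadratic forms with symmetric matrices. A real symmetric $\Sigma=\sum w_j\otimes w_j\ge0$ determines the ellipsoid $\EE(\Sigma)=\{\Sigma^{1/2}t:|t|\le1\}$, of volume $c_k\sqrt{\det\Sigma}$. Its complex moment $M(\Sigma)=\sum w_jw_j^\tp$ extends to a real-linear function of $\Sigma$, and $M(I)=0$. The ellipsoid increases with $\Sigma$, and $\EE(\Sigma+\Sigma')\subset\EE(\Sigma)+\EE(\Sigma')$. For a function $Q$ we write $Q[\Sigma]=\max_{\EE(\Sigma)}Q$. For a quadratic form $A\ge0$ one has $A[\Sigma]\le\tr(A\Sigma)\le2kA[\Sigma]$.

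\begin{lemma}[Averaging]\label{lem:average}
Let $Q(w)=\beta_y(Ew)$ with $E:\C^k\to\C^n$ linear and injective. If $\pi$ is a probability measure and $\Sigma=\int\Sigma_a\,d\pi(a)$ with $\Sigma_a\ge0$, then $Q[\Sigma]\le C\int Q[\Sigma_a]\,d\pi$.
\end{lemma}
\begin{proof}
We may assume that $t=\int Q[\Sigma_a]\,d\pi$ is positive and finite. Let $K=\{w:Q(w)\le t,\ Q(-w)\le t\}$. By John's theorem there is a quadratic form $A$ with $\{A\le1\}\subset K\subset\{A\le2k\}$. If $w=rw_0$ with $w_0\in\partial K$ and $r\ge1$, then $A(w)\le2kr^2$ and $Q(w)\ge cr^2t$ by Lemma~\ref{lem:convex}(b). Hence $A\le C(1+Q/t)$ everywhere. It follows that $\tr(A\Sigma)=\int\tr(A\Sigma_a)\,d\pi\le C$. Thus $\EE(\Sigma)\subset CK$, and $Q[\Sigma]\le Ct$.
\end{proof}

\section{Coordinates along a geodesic}\label{sec:coord}
The coordinates in the next lemma, and the first two steps of its proof, follow Lempert~\cite{Lem81}. We include the details because $D$ is not strongly convex.

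\begin{lemma}\label{lem:frame}
There is a H\"older continuous map $E:\overline\Delta\to\C^{n\times k}$, holomorphic in $\Delta$ and with a polynomial left inverse, such that $E(\zeta)\C^k=\Pi_\zeta$ on $\T$ and the following hold.
\begin{enumerate}[(a)]
\item The map $\Psi(\lambda,w)=\varphi(\lambda)+E(\lambda)w$ is a biholomorphism from $\Omega=\{(\lambda,w)\in\Delta\times\C^k:\Psi(\lambda,w)\in D\}$ onto $D$.
\item On $\Omega$, $\delta(\Psi)\le Cs$ and $c\,\delta(\Psi)/s\le|\det d\Psi|\le C$. Moreover $\delta(\varphi(\lambda))\ge cs$.
\item $\int|E(\zeta)-E(\lambda)|^2\,d\omega_\lambda(\zeta)\le Cs$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the dual map.} Let $\ell_\lambda=\partial\rho(\varphi(\lambda))$, a complex linear form. Euler's identity gives $\re\ell_\zeta\varphi(\zeta)=1$ on $\T$. By (G3), $\bar\zeta h(\zeta)=r(\zeta)\ell_\zeta$ with $r>0$ almost everywhere. The function $P=h\varphi/\lambda\in H^1$ has boundary values $r\,\ell_\zeta\varphi(\zeta)$. So $\re P>0$, and $\arg P$ is the Poisson integral of the H\"older function $\arg\ell_\zeta\varphi(\zeta)$. By Privalov's theorem on conjugate functions, $\log P$ is H\"older on $\overline\Delta$. Hence $r=\re P$ is H\"older and bounded below on $\T$. Therefore $h$ is H\"older on $\overline\Delta$, and $h\varphi/\lambda$ has no zeros there.

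\emph{Step 2: the left inverse.} For $z\in D$ put $g_z=h(\varphi-z)$. By convexity $\re\bar\zeta g_z(\zeta)\ge c\,\delta(z)$ on $\T$. Thus $g_z$ has exactly one zero $a=u(z)$ in $\Delta$, and it is simple. Consequently $u$ is holomorphic and $du_z=h(a)/g_z'(a)$. The Schwarz--Pick lemma on a ball of radius $\delta(z)$ gives $|g_z'(a)|\ge c\,\delta(z)/s(a)$.

Write $g_z=(\lambda-a)(1-\bar a\lambda)P_z$. On $\T$ we have $\bar\zeta g_z=|\zeta-a|^2P_z$, so $\re P_z\ge c\,\delta(z)|\zeta-a|^{-2}$. Also $|P_z(0)|\le C$: use $g_z(0)=-aP_z(0)$ if $|a|\ge\frac12$, and the maximum principle otherwise. Integration over $\T$ now gives $\delta(z)\le Cs(a)$. The Herglotz representation gives $|g_z'(a)|=s(a)|P_z(a)|\le C|P_z(0)|\le C$. Finally, $-\rho\circ\varphi$ is positive and superharmonic, so $\delta(\varphi(\lambda))\ge cs$.

\emph{Step 3: the frame.} Approximating $\varphi/\lambda$, choose a polynomial vector $e$ with $he\ne0$ on $\overline\Delta$. After dividing by their greatest common divisor, we may assume that its entries are coprime. Euclid's algorithm completes $e$ to a polynomial matrix $(e,E_0)$ of determinant one. Put $E=E_0-e\,(hE_0)/(he)$. Its range is $\ker h$, and the last $k$ rows of $(e,E_0)^{-1}$ form a left inverse. A point $z\in D$ lies in $\varphi(\lambda)+\ker h(\lambda)$ exactly when $\lambda=u(z)$, which proves (a). Since $\det(e,E)=1$ and $hE'=-h'E$,
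\[
 \det d\Psi=\frac{h(\varphi'+E'w)}{he}=\frac{g_z'(\lambda)}{he},\qquad z=\Psi(\lambda,w).
\]
So (b) follows from Step 2.

\emph{Step 4: oscillation.} As $\varphi$ is harmonic and $\rho\circ\varphi=0$ on $\T$,
\begin{equation}\label{eq:meanb}
 \int b_{\varphi(\lambda)}(\varphi(\zeta)-\varphi(\lambda))\,d\omega_\lambda(\zeta)=-\rho(\varphi(\lambda))\le Cs,\qquad
 \int|\zeta-\lambda|^2\,d\omega_\lambda(\zeta)=s .
\end{equation}
A nonnegative function on $\C^n$ with bounded Hessian satisfies $|\nabla b|^2\le Cb$. Hence $\int|\ell_\zeta-\ell_\lambda|^2d\omega_\lambda\le Cs$. On $\T$ we may replace $h$ by $\ell_\zeta$ in the definition of $E$, so $|E(\zeta)-E(\zeta')|\le C(|\zeta-\zeta'|+|\ell_\zeta-\ell_{\zeta'}|)$. Square this and integrate in both variables against $\omega_\lambda$. Since $E(\lambda)=\int E\,d\omega_\lambda$, we obtain (c).
\end{proof}

For $\lambda\in\overline\Delta$ define $Q_\lambda(w)=\beta_{\varphi(\lambda)}(E(\lambda)w)$. Then $Q_\lambda(w)\le C|w|^2\le C'(1+Q_\lambda(w))$.

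\begin{lemma}[Comparison with the circle]\label{lem:compare}
There is $d(\lambda,\zeta)\ge0$ with $\int d(\lambda,\zeta)\,d\omega_\lambda(\zeta)\le Cs$ such that, for $\lambda\in\Delta$ and $\zeta\in\T$,
\[
 Q_\zeta\le C(Q_\lambda+d(\lambda,\zeta)),\qquad Q_\lambda\le C(Q_\zeta+d(\lambda,\zeta)).
\]
\end{lemma}
\begin{proof}
Take the bounded function $d=\beta_{\varphi(\lambda)}(\varphi(\zeta)-\varphi(\lambda))+|E(\zeta)-E(\lambda)|^2$. The choice of $L$ gives $\vartheta_L(|\varphi(\zeta)-\varphi(\lambda)|)\le C|\zeta-\lambda|^2$. So the integral bound follows from~\eqref{eq:meanb} and Lemma~\ref{lem:frame}(c). By Lemma~\ref{lem:convex},
\[
 Q_\zeta(w)\le C\bigl(\beta_{\varphi(\lambda)}(E(\zeta)w)+d\bigr)\le C(Q_\lambda(w)+d|w|^2+d)\le C(Q_\lambda(w)+d).
\]
The same lemma gives $\beta_{\varphi(\zeta)}(\varphi(\lambda)-\varphi(\zeta))\le Cd$, so the roles of $\lambda$ and $\zeta$ can be exchanged.
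\end{proof}

\begin{lemma}[Fibers]\label{lem:fibers}
Let $\Omega_\lambda=\{w:(\lambda,w)\in\Omega\}$.
\begin{enumerate}[(a)]
\item There is $c_0>0$ such that $Q_\lambda(w)\le c_0s$ implies $w\in\Omega_\lambda$ and $\delta(\Psi(\lambda,w))\asymp s$.
\item If $w\in\Omega_\lambda$, then $Q_\lambda(w)\le C(s+|w|^L)$.
\item If \textup{(R)} holds and $L$ is large, then $Q_\lambda(w)\le Cb_{\varphi(\lambda)}(E(\lambda)w)$ for $\lambda$ on or near $\T$, and $Q_\lambda\le Cs$ on $\Omega_\lambda$ for all $\lambda\in\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y=\varphi(\lambda)$, $\xi=E(\lambda)w$, $l=d\rho_y(\xi)$ and $Q=Q_\lambda(w)$. Lemma~\ref{lem:frame}(b) gives $\rho(y+t\xi)\ge-Cs$ for every real $t$. Hence $-tl\le Cs+b_y(t\xi)$. Using both signs of $t$ and Lemma~\ref{lem:convex}(b), we get
\[
 |l|\le Cs/t+Ct^{L-1}Q\quad(t\ge1),\qquad |l|\le Cs/t+CtQ\quad(0<t\le1).
\]
Now $\rho(y+\xi)=\rho(y)+l+b_y(\xi)$ and $-\rho(y)\asymp s$. Choosing $t$ large and then $c_0$ small gives $\rho(y+\xi)\le\rho(y)/2$, which proves (a). If $w\in\Omega_\lambda$, then
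\begin{equation}\label{eq:absorb}
 b_y(\xi)\le-\rho(y)-l\le Cs/t+CtQ\qquad(0<t\le1).
\end{equation}
Add $\vartheta_L(|\xi|)$ to both sides and take $t$ small to obtain (b).

Under (R), compactness gives $L_0$ such that $\sum_{j=2}^{L_0}|d^j\rho_y(\xi)|\ge c$ for unit $\xi\in E(\lambda)\C^k$ and $\lambda$ near $\T$. If $L>L_0$, Lemma~\ref{lem:convex}(a) shows that $\beta_y\le2b_y$ on a fixed small ball of $E(\lambda)\C^k$. Outside this ball $b_y(\xi)\ge c|\xi|^2$, by monotonicity on rays and quadratic growth. So $Q\le Cb_y(\xi)$, and~\eqref{eq:absorb} gives $Q\le Cs$. Away from $\T$ this last bound is trivial.
\end{proof}

\section{The ellipsoid formula}\label{sec:formula}
Let $\mathcal X$ be the space of $L^1$ maps from $\T$ to the real symmetric $2k\times2k$ matrices, and let $\mathcal X_+$ be its cone of nonnegative elements. Put
\[
 \HH=\{\Sigma\in\mathcal X:M(\Sigma)\in\zeta^2H^1\},\qquad\HH_+=\HH\cap\mathcal X_+,\qquad
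 \Gamma(\Sigma)=\int Q_\zeta[\Sigma(\zeta)]\,dm,
\]
\[
 V(\eps)=\sup\Bigl\{\exp\Bigl(\frac12\int\log\det\Sigma\,dm\Bigr):\Sigma\in\HH_+,\ \Gamma(\Sigma)\le\eps\Bigr\}.
\]
Then $c\eps^k\le V(\eps)\le C$. By convexity, shrinking all ellipsoids by a factor $t\ge1$ divides $\Gamma$ by at least $t$. So $V(t\eps)\le t^{2k}V(\eps)$, and likewise for $\VV$. In this section $\eps=1/p$ and $\theta=\eps^{1/L}$, except that under (R) we take $L$ large and $\theta=1$.

\begin{lemma}\label{lem:VV}
$cV(\eps)\le\VV(\eps)\le C\theta^{-2k}V(\eps)$.
\end{lemma}
\begin{proof}
Write $\EE_\zeta=E(\zeta)\EE(\Sigma(\zeta))$. Then $M(\EE_\zeta)=EM(\Sigma)E^\tp$, and $E$ is bounded with a polynomial left inverse. So the fields in~\eqref{eq:V} correspond to elements of $\HH_+$, with comparable volumes. For $\xi\in\Pi_\zeta$ and $q=\varphi(\zeta)$ we have $\rho(q+\xi)=b_q(\xi)$, and
\begin{equation}\label{eq:theta}
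 b_q(\xi)\le\beta_q(\xi),\qquad\beta_q(\theta\xi)\le C(b_q(\xi)+\eps).
\end{equation}
Indeed $\vartheta_L(\eps^{1/L}|\xi|)$ is at most $C\eps$ for bounded $\xi$ and at most $Cb_q(\xi)$ for large $\xi$. Under (R) use Lemma~\ref{lem:fibers}(c). The two inequalities in~\eqref{eq:theta} give the two bounds.
\end{proof}

\subsection{Averaging over a holomorphic field}
\begin{proposition}\label{prop:lower}
$I_p^p\ge cp^{-1-\alpha}V(1/p)$.
\end{proposition}
\begin{proof}
Fix $\Sigma\in\HH_+$ with $\Gamma(\Sigma)\le1/p$ and $\log\det\Sigma\in L^1$. Put $\Sigma_\lambda=\PP[\Sigma](\lambda)$. Then $M(\Sigma_\lambda)$ is holomorphic with a double zero at $0$, and concavity gives $\log\det\Sigma_\lambda\ge\PP[\log\det\Sigma](\lambda)$.

\emph{Step 1: a subdomain on which the ellipsoids fit.} Let $F$ be holomorphic on $\Delta$ with $\re F=\PP[Q_\zeta[\Sigma(\zeta)]]\ge0$ and $F(0)=\Gamma(\Sigma)$. We invert $\lambda e^{F(\lambda)}$, as is done for subordination functions~\cite{BB}. For $\xi\in\Delta$, Rouch\'e's theorem on circles of radius greater than $|\xi|$ shows that $\lambda=\xi e^{-F(\lambda)}$ has exactly one solution $\lambda=\psi(\xi)$ in $\Delta$, and that it is simple. The map $\psi$ is holomorphic and injective, $|\psi(\xi)|\le|\xi|$, and $\psi'(0)=e^{-F(0)}\ge e^{-1/p}$.

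On $U=\psi(\Delta)$ we have $\re F\le\log(1/|\lambda|)$. Using Harnack's inequality for $|\lambda|\le\frac12$, we get $\re F\le Cs$ on $U$. Lemmas~\ref{lem:average} and~\ref{lem:compare} give
\[
 Q_\lambda[\Sigma_\lambda]\le C\int Q_\lambda[\Sigma(\zeta)]\,d\omega_\lambda\le C(\re F(\lambda)+s)\le Cs\qquad(\lambda\in U).
\]
By Lemma~\ref{lem:fibers}(a) there is a fixed $c_1>0$ such that $\mathcal F_\lambda=c_1\EE(\Sigma_\lambda)$ lies in $\Omega_\lambda$ for $\lambda\in U$, with $\delta(\Psi)\asymp s$ on it. By Lemma~\ref{lem:frame}(b), $|\det d\Psi|\asymp1$ there.

\emph{Step 2: the averages are holomorphic.} Let $f\in\mathcal O(D)$ satisfy $f(0)=0$ and $df_0(v)=1$. For $\lambda\in U$ let $g(\lambda)$ be the mean of $f(\Psi(\lambda,\cdot))$ over $\mathcal F_\lambda$.

For $c\in\R^{2k}$ the mean of $(t\cdot c)^{2j}$ over the unit ball is $C_j(\sum c_i^2)^j$, and this polynomial identity persists for $c\in\C^{2k}$. Hence the mean of $(a^\tp w)^{2j}$ over $\EE(\Sigma_\lambda)$ is $C_j(a^\tp M(\Sigma_\lambda)a)^j$ for $a\in\C^k$, and odd powers have mean zero. Powers of linear forms span the holomorphic polynomials in $w$. So for a polynomial $f$ the average is holomorphic and equals $f\circ\varphi+O(\lambda^2)$. Polynomials are dense in $\mathcal O(D)$ because $D$ is convex. In general, therefore, $g$ is holomorphic on $U$, $g(0)=0$ and $g'(0)=1$.

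\emph{Step 3: Jensen's inequality.} By convexity of $|\cdot|^p$,
\[
 \|f\|_p^p\ge c\int_Us^\alpha\sqrt{\det\Sigma_\lambda}\,|g|^p\,dA
 \ge c\int_\Delta s(\psi)^\alpha e^{\frac12\PP[\log\det\Sigma](\psi)}|g\circ\psi|^p|\psi'|^2\,dA .
\]
Consider a circle $|\xi|=r$ with $1/p\le1-r\le2/p$. On it
\[
 1/p\le s(\psi)\le2\log(1/|\psi|)=2\log(1/r)+2\re F(\psi),
\]
and the right side has mean at most $C/p$. So the mean of $\log s(\psi)$ is $-\log p+O(1)$. The functions $\log|\psi'|$ and $\PP[\log\det\Sigma]\circ\psi$ are harmonic, and the mean of $\log|g\circ\psi|$ is at least $\log(r\psi'(0))$. By the arithmetic--geometric mean inequality, the mean of the integrand over the circle is at least
\[
 cp^{-\alpha}r^p\psi'(0)^{p+2}\exp\Bigl(\frac12\int\log\det\Sigma\,dm\Bigr).
\]
Here $r^p\psi'(0)^{p+2}\ge c$. Integrate in $r$ and take the supremum over $\Sigma$.
\end{proof}

\subsection{Quadratic corrections}
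For a complex symmetric matrix $Y$ we write $Y(w)=w^\tp Yw$.

\begin{lemma}[Duality]\label{lem:dual}
There are measurable fields $A_\zeta,G_\zeta$ of real quadratic forms on $\C^k$, a bounded holomorphic map $\lambda\mapsto Y_\lambda$ into the complex symmetric matrices, and a function $\Lambda\ge0$ on $\T$, such that almost everywhere
\begin{enumerate}[(a)]
\item $0\le A_\zeta\le CpI$, $0\le G_\zeta\le CpI$, and $G_\zeta(w)-A_\zeta(w)=\re\bar\zeta Y_\zeta(w)$;
\item $A_\zeta(w)\le CpQ_\zeta(w)+\Lambda(\zeta)$ for all $w$, where $\int\Lambda\,dm\le C$;
\item $-\frac12\int\log\det G_\zeta\,dm\le\log V(1/p)+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pair $L^\infty$ with $\mathcal X$ by $\langle G,\Sigma\rangle=\int\tr(G\Sigma)\,dm$, and define the convex sets
\[
 \mathcal K=\operatorname{conv}\{\Sigma\in\mathcal X_+:\Gamma(\Sigma)\le\eps\}-\mathcal X_+,\qquad
 \mathcal K'=(\mathcal K\cap\HH)-\mathcal X_+\subset\mathcal K .
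\]
By Lemma~\ref{lem:average}, $\Gamma\le C_0\eps$ on $\mathcal K\cap\mathcal X_+$. Every $\Sigma\in\mathcal X$ satisfies $\Sigma\le\|\Sigma(\zeta)\|I\in\HH_+$, and $Q_\zeta\le C|w|^2$. So $\mathcal K'$ contains the ball of radius $c\eps$ about $0$ in $\mathcal X$.

The set $\mathcal C=\{\Sigma\in\mathcal X_+:\frac12\int\log\det\Sigma\,dm>\log V(C_0\eps)\}$ is nonempty and convex. It is disjoint from $\mathcal K'$ by the definition of $V$ and the monotonicity of the determinant. Separation gives $G\in L^\infty$ with $\langle G,\cdot\rangle\le1$ on $\mathcal K'$ and $\langle G,\cdot\rangle\ge1$ on $\mathcal C$. Since $\mathcal K'$ contains $-\mathcal X_+$ and the ball above, $0\le G\le CpI$. For $\eta>0$ the field $\Sigma=\frac1{2k}(G+\eta I)^{-1}$ has $\langle G,\Sigma\rangle<1$, so it is not in $\mathcal C$. Letting $\eta\to0$ gives (c).

On $\HH$ the functional $\langle G,\cdot\rangle$ is dominated by the Minkowski functional of $\mathcal K$. By the Hahn--Banach theorem there is $A\in L^\infty$ with $\langle A,\cdot\rangle\le1$ on $\mathcal K$ such that $G-A$ annihilates $\HH$. As before, $0\le A\le CpI$. The space $\HH$ contains all fields with $M(\Sigma)=0$, so the Hermitian part of $G-A$ vanishes. Thus $(G-A)_\zeta(w)=\re Z_\zeta(w)$ with $Z\in L^\infty$ complex symmetric. Moreover $\re\int\tr(ZM)\,dm=0$ for all symmetric $M\in\zeta^2H^1$. Hence $Y=\zeta Z\in H^\infty$, which proves (a).

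Let $w:\T\to\C^k$ be a simple function and $t=1+p\int Q_\zeta(w(\zeta))\,dm$. By Lemma~\ref{lem:convex}(b), $\Gamma(w\otimes w/(C_1t))\le\eps$ for a suitable constant $C_1$. Therefore $\int A_\zeta(w(\zeta))\,dm\le C_1t$. Put $\Lambda(\zeta)=\sup_w(A_\zeta(w)-C_1pQ_\zeta(w))$. The supremum may be taken over a countable dense set containing $0$, and a maximum over finitely many points is attained by a simple function. Monotone convergence gives $\int\Lambda\,dm\le C_1$.
\end{proof}

\begin{proposition}\label{prop:upper}
$I_p^p\le C\theta^{-2k}p^{-1-\alpha}V(1/p)$.
\end{proposition}
\begin{proof}
Take $A,G,Y,\Lambda$ from Lemma~\ref{lem:dual}, and write $A_\lambda,G_\lambda,\Lambda_\lambda$ for the Poisson integrals. Let $(\lambda,w)\in\Omega$ and $w'=\theta w\in\Omega_\lambda$. Then $|w'|\le C$, and $Q_\lambda(w')\le C(s+1/p)$ by Lemma~\ref{lem:fibers}(b),(c). Lemmas~\ref{lem:dual}(b) and~\ref{lem:compare} give
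\begin{equation}\label{eq:est1}
 A_\lambda(w')\le Cp\int Q_\zeta(w')\,d\omega_\lambda+\Lambda_\lambda\le C(ps+1)+\Lambda_\lambda .
\end{equation}
Write $Y_\lambda=Y_0+\lambda Y^1_\lambda$, so that $\|Y^1\|_\infty\le Cp$. The Poisson integral of $\bar\zeta Y_\zeta$ is $\bar\lambda Y_0+Y^1_\lambda=\bar\lambda Y_\lambda+sY^1_\lambda$. Hence
\begin{equation}\label{eq:est2}
 \re\bar\lambda Y_\lambda(w')\ge G_\lambda(w')-A_\lambda(w')-Cps .
\end{equation}
Up to sign, the real and imaginary parts of $\bar\zeta Y_\zeta(w')$ are the values of the bilinear form of $G_\zeta-A_\zeta$ at $(w',w')$ and $(w',iw')$. The Cauchy--Schwarz inequality for $G_\zeta$ and for $A_\zeta$, followed by subharmonicity, gives
\begin{equation}\label{eq:est3}
 |Y_\lambda(w')|^2\le Cp\,(G_\lambda(w')+A_\lambda(w')).
\end{equation}
Now use $\log|X|\le\frac12(|X|^2-1)$. For a sufficiently small constant $t\in(0,\frac12)$, \eqref{eq:est1}--\eqref{eq:est3} yield
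\begin{align*}
 p\log\Bigl|\lambda-\frac tpY_\lambda(w')\Bigr|
 &\le-\frac{ps}2-t\re\bar\lambda Y_\lambda(w')+\frac{t^2}{2p}|Y_\lambda(w')|^2\\
 &\le-\frac{ps}2+Ctps-\frac t2G_\lambda(w')+2tA_\lambda(w')
 \le-\frac{ps}4-\frac t2G_\lambda(w')+\Lambda_\lambda+C .
\end{align*}

Next we claim that
\begin{equation}\label{eq:gauss}
 \int_{\Omega_\lambda}\delta(\Psi)^\alpha e^{-\frac t2G_\lambda(\theta w)}\,dV(w)\le Cs^\alpha\theta^{-2k}(\det G_\lambda)^{-1/2}.
\end{equation}
For $\alpha\ge0$ this follows from $\delta(\Psi)\le Cs$ and the Gaussian integral. For $\alpha<0$, consider a ray from $0$ that leaves $\Omega_\lambda$ at radius $r_0$. By concavity $\delta(\Psi)\ge cs(1-r/r_0)$ on it. For every nonincreasing $\phi\ge0$,
\[
 \int_0^{r_0}(1-r/r_0)^\alpha\phi(r)r^{2k-1}\,dr\le C\int_0^{r_0/2}\phi(r)r^{2k-1}\,dr .
\]
Polar coordinates then give~\eqref{eq:gauss}.

Put $\Xi=\Lambda-\frac12\log\det G\in L^1(\T)$. Let $F$ be holomorphic on $\Delta$ with $F(0)=0$ and $\re F=\int\Xi\,dm-\PP[\Xi]$. Define $f\in\mathcal O(D)$ by
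\[
 f(\Psi(\lambda,w))=\Bigl(\lambda-\frac tpY_\lambda(\theta w)\Bigr)e^{F(\lambda)/p}.
\]
Then $f(0)=0$ and $df_0(v)=1$. Since $|\det d\Psi|\le C$ and $\log\det G_\lambda\ge\PP[\log\det G]$,
\[
 \|f\|_p^p\le C\theta^{-2k}\int_\Delta s^\alpha e^{-ps/4}e^{\PP[\Xi]+\re F}\,dA\le C\theta^{-2k}p^{-1-\alpha}\exp\int\Xi\,dm .
\]
By Lemma~\ref{lem:dual}(b),(c), the last factor is at most $CV(1/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The two propositions and~\eqref{eq:BI} give
\begin{equation}\label{eq:main}
 \Bigl|p\log\frac{B_p}\gamma-(1+\alpha)\log p+\log V(1/p)\Bigr|\le2k\log\frac1\theta+C .
\end{equation}
By Lemma~\ref{lem:VV} we may replace $V$ by $\VV$, at the cost of doubling the right side. Under (R) we have $\theta=1$. In general $\log(1/\theta)=(\log p)/L$, where $L$ is arbitrarily large and $\VV$ does not depend on $L$.
\end{proof}

\section{The window}\label{sec:window}
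\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $q\in\partial D$. By~\eqref{eq:yu}, for small $t$ the set $K_q(t)$ contains the circled ellipsoid $\{\sum|\xi_j|^2t^{-2/\tau_j}\le c_q\}$, of volume $c_q't^{T(q)}$. So $R\le T$. At a coercive point $\rho(q+\xi)\asymp\sum|\xi_j|^{\tau_j}$ near $0$, and $R=T$.

If $H(\xi)=H(i\xi)=0$, then the nonnegative convex polynomial $H$ vanishes on $\C\xi$, so $\xi=0$. Hence $b_q(\xi)+b_q(i\xi)\ge c\sum|\xi_j|^{\tau_j}$ near $0$. By convexity the set $S=\{\xi\in T^{1,0}_q\partial D:\beta_q(\xi)+\beta_q(i\xi)\le Ct\}$ has volume $O(t^{T(q)})$. Let $K=t^{1/L}K_q(t)$, on which $\beta_q\le Ct$. By Lemma~\ref{lem:convex}(b), the difference of two points of $K\cap(\eta+iK)$ lies in $S$, if the constant in the definition of $S$ is large. These intersections are empty for $\eta$ outside a fixed ball. Thus
\[
 |K|^2=\int|K\cap(\eta+iK)|\,dV(\eta)\le Ct^{T(q)}.
\]
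This gives $R(q)\ge T(q)/2-2k/L$ for every large $L$, so $R\ge T/2$.

Let $(\EE_\zeta)$ be a field in~\eqref{eq:V}, and let $g(\zeta)$ be the maximum of $\rho(\varphi(\zeta)+\cdot)$ on $\EE_\zeta$. By convexity $\EE_\zeta\subset(1+g/\eps)K_{\varphi(\zeta)}(\eps)$. Since $\int g\,dm\le\eps$,
\[
 \log\VV(\eps)\le\int\log|K_{\varphi(\zeta)}(\eps)|\,dm+2k .
\]
The volumes on the right are bounded, so Fatou's lemma and Theorem~\ref{thm:A} give the lower bound for $N_-$.

The upper bound is \cite[Theorem 1(ii)]{Cho}, and it also follows from Theorem~\ref{thm:A}. Choose measurably a circled ellipsoid in $K_{\varphi(\zeta)}(\eps)$ with at least half the largest possible volume. This field has $M=0$. Its volumes are at least $c\eps^k$ uniformly, and at least $c_\zeta\eps^{T(\varphi(\zeta))}$ for small $\eps$. Apply the reverse Fatou lemma.
\end{proof}

\section{Null fields and winding}\label{sec:null}
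The regularity in the second alternative below parallels the theorem of Carleson and Jacobs~\cite{CJ} on best approximation of H\"older functions.

\begin{lemma}[An alternative]\label{lem:alt}
Let $q_\zeta(w)=w^*\mathsf A(\zeta)w+\re(w^\tp\mathsf B(\zeta)w)\ge0$ be a H\"older continuous field of quadratic forms on $\C^k$, with $\mathsf A$ Hermitian and positive definite and $\mathsf B$ symmetric. Exactly one of the following holds:
\begin{enumerate}[(I)]
\item $\int\tr\Sigma\,dm\le C\int\tr(q\Sigma)\,dm$ for all $\Sigma\in\HH_+$;
\item there is a bounded nonzero $\Sigma_0\in\HH_+$ with $\tr(q\Sigma_0)=0$ almost everywhere.
\end{enumerate}
In case \textup{(II)}, $\log\|\Sigma_0\|$ is integrable. If $k=1$, then \textup{(II)} holds if and only if $|\mathsf B|=\mathsf A$ on $\T$ and $\operatorname{wind}\mathsf B\le-2$.
\end{lemma}
\begin{proof}
The two statements exclude each other. If (I) fails, take $\Sigma_j\in\HH_+$ with $\int\tr\Sigma_j\,dm=1$ and $\int\tr(q\Sigma_j)\,dm\to0$. A weak-$*$ limit is a nonnegative matrix measure $\Sigma_0$ of total trace one with $\tr(q\Sigma_0)=0$. By the theorem of F.\ and M.\ Riesz, $M=M(\Sigma_0)$ belongs to $\zeta^2H^1$.

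A null vector of $q_\zeta$ is a critical point, so $w=\Theta\bar w$ with $\Theta=-\mathsf A^{-1}\overline{\mathsf B}$. Consequently $ww^*=ww^\tp\overline\Theta{}^\tp$ and $ww^\tp=\Theta\,\overline{ww^\tp}\,\Theta^\tp$. The first identity gives $\tr\Sigma_0\le C|M|$, so $\Sigma_0$ is absolutely continuous and $M\not\equiv0$. The second gives $M=\mathcal T\overline M$, where $\mathcal T(\zeta)X=\Theta X\Theta^\tp$ is H\"older of some exponent $\eta\in(0,1)$. The Cauchy integral of $\overline M$ vanishes, so
\[
 M(r\zeta)=\int\frac{(\mathcal T(\xi)-\mathcal T(\zeta))\overline{M(\xi)}}{1-r\zeta\bar\xi}\,dm(\xi),\qquad
 |M(\zeta)|\le C\int|\xi-\zeta|^{\eta-1}|M(\xi)|\,dm(\xi).
\]
Finitely many applications of Young's inequality show that $M$ is bounded. This proves (II). For any field as in (II) we have $\|\Sigma_0\|\asymp|M|$, and $\log|M|$ is integrable because $M$ is a nonzero bounded holomorphic map.

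For $k=1$, (II) says that $\mathsf BM=-\mathsf A|M|$ for some nonzero $M\in\zeta^2H^\infty$. This forces $|\mathsf B|=\mathsf A$ almost everywhere, hence everywhere. In that case write $-\mathsf B/\mathsf A=\zeta^de^{-i\phi}$, with $d=\operatorname{wind}\mathsf B$ and $\phi$ real and H\"older. Let $O$ be holomorphic, continuous and zero-free on $\overline\Delta$ with $\arg O=\phi$ on $\T$. The condition becomes $\zeta^dM/O\ge0$. If $d\ge-1$, this function has mean zero, so $M=0$. If $d\le-2$, take $M=\zeta^{-d}O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $q_\zeta$ be the quadratic Taylor term of $w\mapsto\rho(\varphi(\zeta)+E(\zeta)w)$. Its Hermitian part is the Levi form, so Lemma~\ref{lem:alt} applies. A field as in the theorem exists exactly in case (II): such a field contradicts (I), and $\Sigma_0$ defines one. By Lemma~\ref{lem:convex}(a), $q_\zeta\le CQ_\zeta$.

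In case (I), $\Gamma(\Sigma)\le\eps$ implies $\int\tr\Sigma\,dm\le C\eps$. Since $\sqrt{\det\Sigma}\le(\tr\Sigma)^k$, Jensen's inequality gives $V(\eps)\asymp\eps^k$. So $N=n+\alpha$ by~\eqref{eq:main}.

In case (II) take $\Sigma=\eps^{1/2}\Sigma_0+\eps I$. On a null line of $q_\zeta$ the cubic Taylor term also vanishes, by nonnegativity. So $Q_\zeta(w)\le C|w|^4$ there, and $\Gamma(\Sigma)\le C\eps$. Since $\det\Sigma\ge\eps^{2k-1/2}\|\Sigma_0\|$, we get $V(\eps)\ge c\eps^{k-1/4}$. Proposition~\ref{prop:lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $L>\tau$ and put $\kappa_L=\min(\kappa,L)$. By~\eqref{eq:main} it suffices to prove
\begin{equation}\label{eq:goal}
 V(\eps)\asymp\eps^{1/\tau+1/\kappa_L}.
\end{equation}
Let $H_\zeta$ be the leading Taylor term, of degree $\tau$, of $w\mapsto\rho(\varphi(\zeta)+E(\zeta)w)$. It is nonzero, even and convex. Define
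\[
 q_\zeta(w)=\int_\T\frac{d^2}{dr^2}\Big|_{r=0}H_\zeta(e+rw)\,dm(e),
\]
a H\"older field of nonnegative quadratic forms. For $|e|=1$, convexity shows that the polynomial $H_\zeta(e+rw)$ is bounded by $C$ for $|r|\le H_\zeta(w)^{-1/\tau}$. Hence $q_\zeta\le CH_\zeta^{2/\tau}$. Conversely, if $q_\zeta(w)=0$ and $w\ne0$, the integrand vanishes at $e=w/|w|$, so $H_\zeta(w)=0$. Thus $q_\zeta$ and $H_\zeta$ have the same zeros, and $\mathsf A>0$. The null line, when it exists, is given by $\mathsf Bw^2\le0$, so $\nu=-\operatorname{wind}\mathsf B$. Case (II) of Lemma~\ref{lem:alt} therefore occurs exactly when $\kappa>\tau$.

Lemma~\ref{lem:convex}(a) gives $Q_\zeta(w)\le C|w|^\tau$ for $|w|\le1$, and $q_\zeta\le C(Q_\zeta^{2/\tau}+Q_\zeta)$. By Jensen's inequality,
\begin{equation}\label{eq:short}
 \Gamma(\Sigma)\le\eps\quad\text{implies}\quad\int\tr(q\Sigma)\,dm\le C\eps^{2/\tau}.
\end{equation}
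In case (I) this gives $V(\eps)\le C\eps^{2/\tau}$. The field $\eps^{2/\tau}I$ gives the reverse inequality.

In case (II), $Q_\zeta(w)\le C|w|^{\kappa_L}$ on the null lines for $|w|\le1$. The field $\eps^{2/\kappa_L}\Sigma_0+\eps^{2/\tau}I$ thus has $\Gamma\le C\eps$, which proves the lower bound in~\eqref{eq:goal}.

For the upper bound, note that there is an open arc $J$ on which $Q_\zeta(w)\ge c|w|^{\kappa_L}$ for $|w|\le1$. This is trivial if $\kappa_L=L$. Otherwise take a point where the null line has order $\kappa$. Every real direction there has order at most $\kappa$, so Lemma~\ref{lem:convex}(a) and continuity give the claim nearby. Choose a smooth $\phi\ge0$ supported in $J$, not identically zero. The field $q_\zeta+\phi(\zeta)|w|^2$ is in case (I), because it does not satisfy $|\mathsf B|\equiv\mathsf A$. If $\Sigma\in\HH_+$ and $\Gamma(\Sigma)\le\eps$, it follows that
\[
 \int\tr\Sigma\,dm\le C\int\tr(q\Sigma)\,dm+C\int_J\tr\Sigma\,dm\le C\eps^{2/\kappa_L}.
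\]
The smaller eigenvalue of $\Sigma$ is at most $C\tr(q\Sigma)$, so $\det\Sigma\le C\tr\Sigma\cdot\tr(q\Sigma)$. Jensen's inequality and~\eqref{eq:short} now give the upper bound in~\eqref{eq:goal}.
\end{proof}

\section{Failure of the limit}\label{sec:osc}
We use a family that extends the idea of Cho's twisted domains. Put $\Phi_\kappa(w)=|4w|^\kappa$ for even $\kappa\ge4$, and $\Phi_\infty(w)=e^{10-1/|w|^2}$. Let $\sigma:\C\to\C$ be smooth, with real derivatives of order at most two bounded by $\frac14$ on $|z|\le2$. On $Z=\{|z|\le2,\ |w|\le\frac13\}$ define
\[
 \rho_\sigma=|z|^2+(1+|w|^2)\bigl(\im\sigma(z)w\bigr)^2+\Phi_\kappa(w)-1,\qquad D_{\sigma,\kappa}=\{\rho_\sigma<0\}.
\]

\begin{lemma}\label{lem:domains}
$D_{\sigma,\kappa}$ is a smooth bounded convex domain, strongly convex at boundary points with $w\ne0$, and $\varphi(\lambda)=(\lambda,0)$ is a complex geodesic. The point $(\zeta,0)$ is strongly pseudoconvex if $\sigma(\zeta)\ne0$, and has type $\kappa$ otherwise.
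\end{lemma}
\begin{proof}
Put $l=\im\sigma(z)w$ and $g=1+|w|^2$. Along a vector $(\xi,\upsilon)$ the second derivative of $gl^2$ is
\[
 2gl'^2+4g'll'+2l^2|\upsilon|^2+2gll'' .
\]
Since $|g'|\le\frac23|\upsilon|$, the first three terms sum to at least $l^2|\upsilon|^2$. Since $|l|\le\frac1{12}$ and $|l''|\le\frac14|\xi|^2+\frac12|\xi||\upsilon|$, the last term is at least $-l^2|\upsilon|^2-|\xi|^2$. Hence the Hessian of $\rho_\sigma$ is at least $|\xi|^2$ plus that of $\Phi_\kappa$, which is positive definite for $0<|w|\le\frac13$. As $\rho_\sigma(0)<0$ and $\rho_\sigma>0$ on $\partial Z$, the domain is convex with smooth boundary. The coordinate $z$ is a left inverse of $\varphi$. Finally $\Pi_\zeta=\{0\}\times\C$, and the type can be read from $\rho_\sigma(\zeta,w)$.
\end{proof}

\begin{example}\label{ex:values}
Take $\sigma=\bar z/8$. The domain is strongly pseudoconvex, and the null line at $(\zeta,0)$ is $\zeta\R$, with contact order $\kappa$. So $\nu=2$, and Theorem~\ref{thm:C} gives $N=\frac32+\alpha+\frac1\kappa$ along the axis. For $\kappa=\infty$ this is $1+\alpha+T/2$. The remaining value $2+\alpha$ occurs on the ball.
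\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For $\sigma\in C^\infty(\T)$ let $Q^\sigma_\zeta(w)=(\im\sigma(\zeta)w)^2+\vartheta_\kappa(|w|)$. Define $V^\sigma$ like $V$, with $k=1$ and with $Q^\sigma$ in place of $Q$. Let $\mathcal D$ be the set of functions $re^{i\phi}$ with $r\ge0$ and $\phi$ real and smooth on $\T$, and with $r=0$ near $1$. Let $\mathcal B$ be the closure of $\mathcal D$ in $C^\infty(\T)$, a complete metrizable space. We shall use that every smooth real function on $\T$ is the argument of a zero-free function $O\in\mathcal O(\Delta)\cap C^\infty(\overline\Delta)$.

\emph{Step 1: $V^\sigma(\eps)\ge c_\sigma\eps^{1/2+1/\kappa}$ for $\sigma\in\mathcal D$.} The support of $\sigma$ lies in a proper arc, so we can choose $O$ with $\sigma\zeta O\ge0$ on $\T$. Put $w_0=\zeta O$ and $\Sigma=\eps^{2/\kappa}w_0\otimes w_0+\eps I$. Then $M(\Sigma)=\eps^{2/\kappa}\zeta^2O^2$, $Q^\sigma_\zeta[\Sigma]\le C\eps$, and $\det\Sigma\ge\eps^{1+2/\kappa}|O|^2$.

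\emph{Step 2: the functions $\sigma\in\mathcal B$ that vanish only at $1$ and satisfy $V^\sigma(\eps)\le C_\sigma\eps$ are dense.} Let $\sigma_0\in\mathcal D$. The function $S_0=\exp(-(1-\lambda)^{-1/2})$ is holomorphic in $\Delta$, smooth on $\overline\Delta$, flat at $1$, and nonzero elsewhere. Also $\log|S_0|\in L^1(\T)$. Choose $O$ so that $S=S_0O$ has the argument of $\sigma_0$ wherever $\sigma_0\ne0$. For $\eta>0$ put $\sigma=\sigma_0+\eta S$. Then $\sigma=r_1S$ with $r_1$ smooth and $r_1\ge\eta$.

Multiplying $\sigma$ by cutoffs that vanish on shrinking neighborhoods of $1$ gives elements of $\mathcal D$. They converge to $\sigma$ in $C^\infty$ by flatness. So $\sigma\in\mathcal B$, and $\sigma\to\sigma_0$ as $\eta\to0$. Moreover
\[
 Q^\sigma_\zeta(w)\ge\eta^2(\im Sw)^2=\tfrac12\eta^2\bigl(|S|^2|w|^2-\re S^2w^2\bigr).
\]
Every $\Sigma\in\HH_+$ satisfies $\int S^2M(\Sigma)\,dm=0$. Therefore $\int Q^\sigma_\zeta[\Sigma]\,dm\le\eps$ implies $\int|S|^2\tr\Sigma\,dm\le4\eps/\eta^2$. Jensen's inequality gives
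\[
 V^\sigma(\eps)\le4\eps\eta^{-2}\exp\Bigl(-2\int\log|S|\,dm\Bigr).
\]

\emph{Step 3: stability at a fixed scale.} If $\|\sigma-\sigma'\|_\infty^2\le\eps$, then $Q^\sigma\le3Q^{\sigma'}+2\eps$, because $|w|^2\le1+\vartheta_\kappa(|w|)$. Shrinking ellipses by the factor $5$ gives $V^\sigma(\eps)\ge V^{\sigma'}(\eps)/25$, and the same holds with $\sigma$ and $\sigma'$ exchanged.

\emph{Step 4: Baire's theorem.} For $j\ge1$ let $U_j$ and $U_j'$ be the interiors in $\mathcal B$ of the sets
\begin{gather*}
 \{\sigma:V^\sigma(\eps)>\eps^{1/2+1/\kappa+1/j}\text{ for some }\eps<1/j\},\\
 \{\sigma:V^\sigma(\eps)<\eps^{1-1/j}\text{ for some }\eps<1/j,\text{ and }\sigma(\zeta)\ne0\text{ for }|\zeta-1|\ge1/j\}.
\end{gather*}
By Steps 1 and 3, $U_j\supset\mathcal D$. By Steps 2 and 3, $U_j'$ is dense. Choose $\sigma$ in the intersection of all these sets. It vanishes exactly at $1$.

Extend $\sigma$ smoothly to $\C$ and multiply it by a small positive constant, which changes $Q^\sigma$ by a bounded factor. By Lemma~\ref{lem:domains}, $D=D_{\sigma,\kappa}$ has the stated geometry. For its axis disc, $\rho(\zeta,w)\asymp Q^\sigma_\zeta(w)$ on $\T\times\C$. Indeed, for small $w$ the defining functions $\rho$ and $\rho_\sigma$ are comparable, and for $|w|\ge c$ both sides are comparable to $|w|^2$. Hence $\VV\asymp V^\sigma$, and Theorem~\ref{thm:A} gives
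\[
 N_-\le\tfrac32+\alpha+\tfrac1\kappa,\qquad N_+\ge2+\alpha
\]
at the jet $(0;(1,0))$. For $\zeta\ne1$ we have $R(\zeta,0)=\frac12+\frac1\kappa$ and $T(\zeta,0)=1$. Theorem~\ref{thm:B} supplies the opposite inequalities.
\end{proof}

\section{Remaining questions}
The domains of Theorem~\ref{thm:E} are built from a function that is flat at one point. We do not know whether the coefficient always exists on real-analytic convex domains. By Theorem~\ref{thm:A}, this amounts to the convergence of $\log\VV(\eps)/\log\eps$. Theorem~\ref{thm:E} also leaves open whether the expression proposed in \cite[Section 6]{Cho} always equals $N_-$. Finally, our estimates concern a fixed jet and a $C^\infty$ boundary, and they do not replace the results of~\cite{Cho} for moving jets or for boundaries of finite smoothness.

\end{document}
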